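\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{corIntr}[thmIntr]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{QU}[lem]{Question}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\fm{\mathfrak{m}}
\def\eps{\varepsilon}
\def\ho{\hat{o}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

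\title{The degree of irrationality of $K3$ surfaces beyond genus $14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every polarized $K3$ surface of genus $15$, $16$ or $18$ has degree of irrationality at most $4$. Moretti and Rojas had obtained this bound up to genus $14$. More generally, for each $d\ge4$ we construct rational maps to $\bP^2$ of degree at most $d$ in the genera $2(d-1)^2$ and $2(d-1)(d-2)+3$, which are the largest even and odd genera allowed by the Brill--Noether parameter count. We also give a new bound in arbitrary genus. The maps come from degeneracy loci for the jets of stable bundles of rank two.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of irrationality} $\irr(S)$ of a complex projective surface is the least degree of a dominant rational map $S\dashrightarrow\bP^2$. For a line bundle $L$, let $\irr_L(S)$ be the same minimum taken over the maps $\varphi_V$ defined by nets $V\subset H^0(L)$. Let $W^2_d(S,L)\subset\Gr(3,H^0(L))$ be the locus of nets with $\varphi_V$ dominant of degree at most $d$. We refer to \cite{BDELU,CM} for background.

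Let $(S,L)$ be a $K3$ surface of genus $g$ with $\Pic(S)=\bZ\cdot L$. Stapleton \cite{St} showed that $\irr(S)=O(\sqrt g)$. Moretti \cite[Theorem A]{Mor} constructed nets from sections of rank two bundles, and proved that
\begin{equation}\label{moretti}
\irr_L(S)\le 2+n+\lceil k/2\rceil-\lfloor k/4\rfloor\qquad\text{for } g=2+2n(n+1)+k,\quad n,k\ge0.
\end{equation}
The largest genus in which this gives a map of degree at most $d$ is $2(d-1)(d-2)+2$. Moretti and Rojas \cite{MR} combined his construction with derived category methods, and showed that $\irr_L(S)\le4$ for all $g\le14$. They asked whether the value $4$ occurs in any genus $g\ge15$ \cite[Question 8.1]{MR}.

Our first result goes past the genus $2(d-1)(d-2)+2$ in every degree $d\ge4$.

\begin{thmIntr}\label{thmA}
Let $(S,L)$ be a polarized $K3$ surface of genus $g$ with $\Pic(S)=\bZ\cdot L$, and let $d\ge4$.
\begin{enumerate}
\item If $g=2(d-1)^2$, then $\irr_L(S)\le d$.
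\item If $g=2(d-1)(d-2)+4$, then $\irr_L(S)\le d$ and $\dim W^2_d(S,L)\ge1$.
\item If $g=2(d-1)(d-2)+3$, then $\irr_L(S)\le d$.
\end{enumerate}
\end{thmIntr}

For $d=4$ these genera are $18$, $16$ and $15$. The genera in (1) and (3) are the largest of their parity in which the expected dimension of such maps is nonnegative (Proposition \ref{count}).

The second result applies to all genera. Call a pair of positive integers $(a,b)$ \emph{admissible} if $b=a$ or $b=a+1$.

\begin{thmIntr}\label{thmB}
Let $(S,L)$ be a polarized $K3$ surface of genus $g=2N+\eps$, where $\eps\in\{0,1\}$, with $\Pic(S)=\bZ\cdot L$. Let $(a_1,b_1),\dots,(a_r,b_r)$ be admissible pairs, exactly $r'$ of which have $a_i=b_i$. If $\sum a_ib_i=N-1+h$ with $0\le 3h\le r+r'$, then
\[
\irr_L(S)\le 2+\eps-h+\sum a_i .
\]
Moreover, let $d_0(g)$ be the best of these bounds with $h=0$. For each constant $K$, the genera in which some $h>0$ gives a bound at most $d_0(g)-K$ have density one.
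\end{thmIntr}

The case $h=0$ is Moretti's method and contains \eqref{moretti}, so we claim novelty only for $h>0$. The introduction of \cite{Mor} reports that Oyanedel has optimized that method for large $k$; we have not seen this work.

In a smooth one-parameter family of regular surfaces, an upper bound for $\irr$ on the very general fiber holds on every fiber \cite[Proposition C]{CS}. So both theorems bound $\irr(S)$ for all primitively polarized $K3$ surfaces of the given genus. Together with \cite[Corollary C]{MR} for $g\le14$, and Proposition \ref{two} for $g=17$, we obtain:

\begin{corIntr}\label{corC}
Every polarized $K3$ surface of genus $g\le18$, $g\ne17$, has degree of irrationality at most $4$. In genus $17$ the degree of irrationality is at most $5$.
\end{corIntr}

The proofs start from Moretti's construction. Three sections of a stable rank two bundle $E$ define a map to $\bP^2$, whose degree drops below $c_2(E)$ when they have common zeros. Linear algebra allows one to impose $h^0(E)-3$ vanishing conditions. We impose $h$ more, and let the conditions vary until they become dependent. As in the theorem of Kempf and Kleiman--Laksov on special divisors (see \cite{KL}), it suffices to show that a Porteous class is nonzero.

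The main difficulty is that conditions at two points become trivially dependent when the points collide. In genus $18$ we avoid this by using a single point, at which the net has multiplicity at least five. In genus $16$ and in Theorem \ref{thmB} we keep the points distinct, and detect the class topologically on the open configuration space. In genus $15$ we resolve the collision of two points and also vary $E$.

All our results are upper bounds. We do not determine the exact value of $\irr_L(S)$ in the new genera. Nor do we prove that the bound $4$ fails for $g=17$ and $g\ge19$, as the parameter count predicts.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prelim} recalls the construction of nets and computes the classes of the jet bundles. Sections \ref{sec:18}--\ref{sec:15} prove the three parts of Theorem \ref{thmA} for all $d$; each is named after the lowest genera it covers. Section \ref{sec:all} proves Theorem \ref{thmB}. Section \ref{sec:final} contains the parameter count and two questions.

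\section{Preliminaries}\label{sec:prelim}

From now on $(S,L)$ is a complex $K3$ surface of genus $g=2N+\eps$, $\eps\in\{0,1\}$, with $\Pic(S)=\bZ\cdot L$. Cohomology classes have rational coefficients, and obvious pullbacks are omitted.

\subsection{Nets from rank two bundles}
By Mukai's theory \cite{Muk}, the Mukai vector of a stable sheaf satisfies $v^2\ge-2$. The vector $(2,L,N)$ has square $2\eps-2$. Its moduli space $\cM$ of stable sheaves is a point if $\eps=0$, and a $K3$ surface if $\eps=1$ (see also \cite[Chapter 10]{Huy}). All these sheaves are slope stable.

\begin{lem}\label{bundle}
Every $E\in\cM$ is locally free, with $c_2(E)=N+\eps+1$, $h^0(E)=N+2$ and $h^1(E)=h^2(E)=0$.
\end{lem}
\begin{proof}
If $E\ne E^{\vee\vee}$, then $v(E^{\vee\vee})^2\le-4$, which is impossible. Stability gives $h^2(E)=0$.

If $h^1(E)\neq0$, there is a nonsplit extension $0\to\cO_S\to G\to E\to0$. The vector $v(G)=(3,L,N+1)$ has square less than $-2$. Hence $G$ has a subsheaf $G'$ of rank at most $2$ whose first Chern class is a positive multiple of $L$. By stability of $E$, the map $G'\to E$ is an isomorphism outside a finite set. Then $(G')^{\vee\vee}$ splits the extension, a contradiction. The remaining numbers are read off from $v(E)$.
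\end{proof}

The next lemma is due to Moretti \cite[Section 1]{Mor}.

\begin{lem}\label{degree}
Let $E\in\cM$, and let $U\subset H^0(E)$ have dimension $3$. Then $V=\bigwedge^2U$ is a net in $H^0(L)$ with finite base locus, and $\varphi_V$ is dominant. If $x_1,\dots,x_r$ are distinct points with $\length_{x_i}Z(s)\ge\gamma_i$ for every nonzero $s\in U$, then
\[
\deg\varphi_V\le c_2(E)-\sum\gamma_i .
\]
\end{lem}
\begin{proof}
By stability, no positive power of $L$ maps nontrivially to $E$. So a nonzero section of $E$ has a finite zero scheme, of length $c_2(E)$, and two independent sections have nonzero wedge product. Every element of $\bigwedge^2U$ is decomposable, hence $\bigwedge^2U\to H^0(L)$ is injective.

All curves in $|L|$ are integral, so the base locus $T$ is finite. If the image of $\varphi_V$ were a curve, it would have degree at least $2$, and the general member of the net would be reducible. Thus $\varphi_V$ is dominant.

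Under $\bP(V^\vee)=\bP(U)$, the map $\varphi_V$ sends $x\notin T$ to the kernel of the surjection $U\to E|_x$. Its fiber over $[s]$ is therefore $Z(s)\setminus T$. Each $x_i$ with $\gamma_i>0$ lies in $T$, and the bound follows.
\end{proof}

\subsection{Degeneracy loci}
For a class $F$ in $K$-theory, set $p_k(F)=k!\ch_k(F)$ and $\sum_k\sigma_k(F)=c(F^\vee)^{-1}$. These are the power sums and the complete symmetric functions of the Chern roots. They satisfy Newton's identities
\begin{equation}\label{newton}
k\sigma_k=p_1\sigma_{k-1}+p_2\sigma_{k-2}+\dots+p_k .
\end{equation}
We use the Thom--Porteous formula \cite[Theorem 14.4]{Ful}, applied to the transposed map, in the following form.

\begin{prop}\label{porteous}
Let $\cH\to J$ be a map of vector bundles on a smooth variety $B$, not necessarily complete. Assume $\rk\cH\ge3$ and $\rk J=\rk\cH-3+h$ with $h\ge1$. Suppose that
\[
\Theta_h:=\det\big(\sigma_{3+j-i}(J-\cH)\big)_{1\le i,j\le h}\in H^{6h}(B)
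\]
is nonzero. Then the locus where the kernel has dimension at least $3$ is nonempty, and its components have codimension at most $3h$.
\end{prop}

Indeed, $\Theta_h$ is the pushforward of $c_{\mathrm{top}}(\mathcal U^\vee\otimes J)$ from $\Gr(3,\cH)$, where $\mathcal U$ is the tautological subbundle. This also shows that $\Theta_h$ does not change when $\cH$ and $J$ are tensored with the same line bundle. Since $\Theta_h$ depends polynomially on the twisting class, the same holds for formal twists by $\bQ$-divisors.

\subsection{Jet conditions}
Let $(a,b)$ be admissible, let $x\in S$, and let $v_1,v_2$ be a local frame of $E$ at $x$. A \emph{condition of type $(a,b)$} at $x$ requires a section to lie in
\[
\fm_x^{b-1}v_1+\fm_x^{a}v_2 .
\]
This submodule has colength $ab$. The intersection number of two curve germs is at least the product of their multiplicities. Hence a nonzero global section $s$ satisfying the condition has
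\begin{equation}\label{gain}
\length_xZ(s)\ge a(b-1).
\end{equation}
The types $(a,a+1)$ underlie \eqref{moretti}, and the type $(2,2)$ is used in \cite{MR} in genus $9$ and $10$.

For $b=a+1$ the condition depends only on $x$, and we put $B_{a,b}=S$. For $b=a$ it also depends on the line spanned by $v_1(x)$, and we put $B_{a,b}=\bP(E)$, the bundle of lines in $E$. In both cases the quotients of $E$ by these submodules form a vector bundle $J_{a,b}$ of rank $ab$ on $B_{a,b}$. It receives an evaluation map from $H^0(E)\otimes\cO$.

Let $o\in H^4(S)$ be the class of a point, and set
\[
\lambda=\frac L2,\qquad \ell=\frac{g-1}2,\qquad z=\ell-c_2(E)=-\frac{3+\eps}2,
\]
so that $\lambda^2=\ell o$. On $\bP(E)$, write $\lambda-y$ and $\lambda+y$ for the first Chern classes of the tautological subbundle $R$ and quotient $Q$. Then $y^2=zo$ and $\int oy=1$.

\begin{lem}\label{classes}
\leavevmode
\begin{enumerate}
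\item For $J_{a,a+1}$, with $s=a(a+1)$, one has $p_1=s\lambda$ and $p_2=s\big(\ell+z-4(s-2)\big)o$.
\item For $J_{a,a}$ one has $p_1=a^2\lambda+ay$ and
\[
p_2=2a\lambda y+a^2\big(\ell+z-4(a^2-1)\big)o,\qquad
p_3=a\big(3\ell+z-24(a^2-1)\big)oy .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The Chern roots of $\Omega_S$ are $\pm w$ with $w^2=-24o$. Hence
\[
p_2(\Sym^i\Omega_S)=\sum_{k=0}^i(i-2k)^2w^2=-8i(i+1)(i+2)o.
\]
The class $\cP_a=\sum_{i<a}\Sym^i\Omega_S$ therefore has
\begin{equation}\label{jets}
\rk\cP_a=\frac{a(a+1)}2,\qquad p_1(\cP_a)=0,\qquad p_2(\cP_a)=-2(a-1)a(a+1)(a+2)o .
\end{equation}
Filtering by the order of vanishing gives, in $K$-theory,
\[
J_{a,a+1}=E\otimes\cP_a,\qquad J_{a,a}=R\otimes\cP_{a-1}+Q\otimes\cP_a .
\]
Now multiply Chern characters. For (1), use $p_1(E)=2\lambda$ and $p_2(E)=2(\ell+z)o$. For (2), the ranks of $\cP_a$ and $\cP_{a-1}$ have sum $a^2$ and difference $a$. Their classes $p_2$ have sum $-4a^2(a^2-1)o$ and difference $-8a(a^2-1)o$.
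\end{proof}

\section{Genus 18}\label{sec:18}

The following proposition, with $n=d-1$, is Theorem \ref{thmA}.(1).

\begin{prop}\label{one}
If $g=2n^2$ with $n\ge3$, then $\irr_L(S)\le n+1$.
\end{prop}
\begin{proof}
The bundle $E\in\cM$ has $h^0(E)=n^2+2$ and $c_2(E)=n^2+1$. We apply Proposition \ref{porteous}, with $h=1$, to the map $H^0(E)\otimes\cO\to J_{n,n}$ on the threefold $\bP(E)$. Here $\ell=n^2-\frac12$ and $z=-\frac32$, so Lemma \ref{classes} gives
\[
p_1=n^2\lambda+ny,\qquad p_2=2n\lambda y+n^2(2-3n^2)o,\qquad \int p_3=-21n(n^2-1).
\]
It follows that
\begin{align*}
\int p_1^3&=3n^5\ell+n^3z=\tfrac32n^3(n^2-1)(2n^2+1),\\
\int p_1p_2&=2n^3\ell+n^3(2-3n^2)=-n^3(n^2-1).
\end{align*}
Since $\Theta_1=\sigma_3=\frac16(p_1^3+3p_1p_2+2p_3)$, we obtain
\begin{equation}\label{evennumber}
\int\Theta_1=\frac{n(n^2-1)(n^2-4)(2n^2+7)}4>0 .
\end{equation}
Thus three independent sections of $E$ satisfy one and the same condition of type $(n,n)$. By \eqref{gain} and Lemma \ref{degree}, they define a map of degree at most $n^2+1-n(n-1)=n+1$.
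\end{proof}

\begin{rem}
In genus $18$ the number \eqref{evennumber} is $750$. For $n=2$ it vanishes, as it must: in genus $8$ there is no net of degree $3$ in $|L|$, by \cite[Theorem B]{MR}.
\end{rem}

\section{Genus 16 and 17}\label{sec:16}

Here we use two points with different orders of vanishing. Because the orders differ, the Porteous class is not supported on the diagonal.

\begin{prop}\label{two}
Suppose that $N=a_1(a_1+1)+a_2(a_2+1)$ with $a_1>a_2\ge1$, and put $d=a_1+a_2+1+\eps$. Then $\irr_L(S)\le d$ and $\dim W^2_d(S,L)\ge1$.
\end{prop}
\begin{proof}
Fix $E\in\cM$, and put $s_i=a_i(a_i+1)$ and $J_i=J_{a_i,a_i+1}$. By Lemma \ref{classes},
\[
\sigma_1(J_i)=s_i\lambda,\qquad \sigma_2(J_i)=s_i\kappa_i\,o,\qquad\text{where } 2\kappa_i=s_i(\ell-4)+\ell+z+8 .
\]
We have $g\ge16$, so $\ell>4$ and $\kappa_1\ne\kappa_2$. On $S\times S$, the map $H^0(E)\otimes\cO\to\mathrm{pr}_1^*J_1\oplus\mathrm{pr}_2^*J_2$ has $h=1$ and
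\[
\Theta_1=s_1s_2\,(\kappa_1\,o\times\lambda+\kappa_2\,\lambda\times o).
\]
By the Gysin sequence, the kernel of $H^6(S\times S)\to H^6((S\times S)\setminus\Delta)$ is $\Delta_*H^2(S)$. Its elements are invariant under the exchange of the factors, and $\Theta_1$ is not. So $\Theta_1$ is nonzero on $(S\times S)\setminus\Delta$.

By Proposition \ref{porteous}, there is a curve of pairs $x_1\ne x_2$ with $h^0(E\otimes\fm_{x_1}^{a_1}\fm_{x_2}^{a_2})\ge3$. Each pair gives a net of degree at most $N+\eps+1-a_1^2-a_2^2=d$, having $x_1$ and $x_2$ as base points. A single net has only finitely many base points, so $W^2_d(S,L)$ is infinite.
\end{proof}

Taking $(a_1,a_2)=(d-2,1)$ and $\eps=0$ proves Theorem \ref{thmA}.(2). Taking $(a_1,a_2)=(2,1)$ and $\eps=1$ gives $\irr_L(S)\le5$ in genus $17$.

\section{Genus 15}\label{sec:15}

We now prove Theorem \ref{thmA}.(3). In this section we put
\[
j=d-2,\qquad s=j(j+1),\qquad t=j^2 .
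\]
Then $g=2s+3$ and $N=\ell=s+1$. Every $E\in\cM$ has $h^0(E)=c_2(E)=s+3$.

\subsection{The universal bundle}
Since $N$ is odd, there is a universal bundle $\cE$ on $\cM\times S$. Let $\ho$ be the class of a point of the $K3$ surface $\cM$. By \cite{Muk}, the correspondence $\ch(\cE)(1+o)(1+\ho)$ induces an isometry $H^*(S)\to H^*(\cM)$ for the Mukai pairings.

In all computations of classes we twist $\cE$ formally by a $\bQ$-divisor from $\cM$, so that $c_1(\cE)=2\lambda$. As noted after Proposition \ref{porteous}, this does not affect Porteous classes. With $Y=\frac14c_1(\cE)^2-c_2(\cE)$ we then have
\begin{equation}\label{chE}
\ch(\cE)=e^\lambda\big(2+Y+\tfrac1{12}Y^2\big).
\end{equation}
Let $\cH$ be the direct image of $\cE$ on $\cM$. By Lemma \ref{bundle}, it is a vector bundle with fibers $H^0(E)$. We identify classes of top degree on $\cM\times S$ with numbers.

\begin{lem}\label{universal}
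One has $Y=\psi-2o-2\ho$ with $\psi\in H^2(\cM)\otimes H^2(S)$, and there is $\mu\in H^2(\cM)$ with
\[
\psi\lambda=o\mu,\qquad \psi\mu=\lambda\ho,\qquad \mu^2=\ell\ho,\qquad \psi^2=22 .
\]
In particular $Y^2=30$. Moreover $p_1(\cH)=\mu$ and $p_2(\cH)=-(2\ell+3)\ho$.
\end{lem}
\begin{proof}
Since $z=-2$, the K\"unneth decomposition of $Y$ has the form $\psi-2o+k\ho$. Multiplication by the exponential of a divisor class preserves the Mukai pairing. Hence $(2+Y+\frac1{12}Y^2)(1+o)(1+\ho)$ also induces an isometry. It sends the isotropic class $o$ to $2+(k+2)\ho$, which forces $k=-2$. On $H^2(S)$ it acts by $\psi$. So $\psi$ is an isometry $H^2(S)\to H^2(\cM)$ of spaces of dimension $22$, and the relations hold with $\mu$ the image of $\lambda$. Finally, Grothendieck--Riemann--Roch gives
\[
\ch(\cH)=\int_S\ch(\cE)(1+2o)=(\ell+2)+\mu-\big(\ell+\tfrac32\big)\ho .\qedhere
\]
\end{proof}

\subsection{Constructing the maps}
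Let $X$ be the blow-up of $S\times S$ along the diagonal, with exceptional divisor $D$ and projections $x,x'\colon X\to S$. Let $\cI\subset\cO_{X\times S}$ be the ideal of the graph of $x$. Restriction to the graph of $x'$ gives a surjection $\cI^j\to\cO_X(-jD)$; call its kernel $\cK$. The sheaf $\cO/\cK$ is an extension of $\cO/\cI^j$ by $\cO_X(-jD)$, so it is finite and flat over $X$.

Over a point outside $D$, the fiber of $\cK$ is $\fm_x^j\fm_{x'}$. Over a point of $D$, which is a tangent direction at $x$, the fiber consists of the elements of $\fm_x^j$ whose term of degree $j$ vanishes in that direction.

Put $B=\cM\times X$, and let $J$ be the direct image of $\cE\otimes\cO/\cK$ under $B\times S\to B$. This is a vector bundle of rank $s+2$, with an evaluation map $\cH\to J$. We are thus in the situation of Proposition \ref{porteous} with $h=2$.

\begin{lem}\label{reduction}
If $\Theta_2\ne0$, then $\irr_L(S)\le j+2$.
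\end{lem}
\begin{proof}
At some point of $B$, the kernel of $\cH\to J$ contains a space $U$ of dimension $3$. We claim that each nonzero section in $U$ has zeros of total length at least $j^2+1$ on $\{x,x'\}$. This is clear if $x\ne x'$. Over $D$, the two local components of the section have order at least $j$ at $x$. Either one of them has larger order, or their tangent cones share a line. In both cases their intersection number exceeds $j^2$. Lemma \ref{degree} now bounds the degree by $s+3-(j^2+1)=j+2$.
\end{proof}

\subsection{Computing the class}
It remains to integrate $\Theta_2$ over the sixfold $B$.

\begin{prop}\label{oddnumber}
For every $j\ge1$,
\[
\int_B\Theta_2=\frac{j(j-1)}4\big(11j^7+16j^6+20j^5+90j^4+37j^3+958j^2+1340j+600\big).
\]
\end{prop}
\begin{proof}
Let $\pi\colon B\to\cM\times S$ be the map induced by $x$. A prime denotes pullback by the map induced by $x'$. In $K$-theory,
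\[
J-\cH=\pi^*F+\cE'(-jD),\qquad F=\cE\otimes\cP_j-\cH .
\]

\emph{Step 1: the classes of $F$.} By \eqref{chE} and Lemma \ref{universal}, the classes $p_1,\dots,p_4$ of $\cE$ are $2\lambda$, $2\ell o+2Y$, $6\lambda Y$ and $60-24\ell$. By \eqref{jets}, $\cP_j$ has rank $s/2$ and $p_2=-2s(s-2)o$. Using $\ell=s+1$, we find for $F$:
\[
p_1=s\lambda-\mu,\quad p_2=s\psi+s(7-3s)o+5\ho,\quad p_3=3s(o\mu-2\lambda\ho),\quad p_4=s(36s-78).
\]
Write $e_i=\sigma_i(F)$. Then $e_1=s\lambda-\mu$, and \eqref{newton} gives
\begin{align*}
e_2&=\tfrac12\big(s(s^2-2s+7)o-2s\lambda\mu+s\psi+(s+6)\ho\big),\\
e_3&=\tfrac s2\big(-(s^2-3s+5)o\mu+(s+1)\lambda\ho\big),\\
e_4&=\tfrac s4(s-2)(s^2-4s+20).
\end{align*}
We also need the products
\begin{align*}
e_1^2&=s^2\ell o-2s\lambda\mu+\ell\ho,&
e_1e_2&=\tfrac s2\big(-(3s^2-s+7)o\mu+(3s+7)\lambda\ho\big),\\
e_1e_3&=\tfrac{s\ell}2(2s^2-2s+5),&
e_2^2&=\tfrac{3s}2(s^3+2s^2+2s+14).
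\end{align*}

\emph{Step 2: expansion of $\Theta_2$.} Put $u=\lambda'-jD$ and $c=u^2-Y'$. The Chern roots $\alpha,\beta$ of $\cE'(-jD)$ satisfy $\alpha+\beta=2u$ and $\alpha\beta=c$. Let $f(T)=T^3+e_1T^2+e_2T+e_3$. The classes $\sigma_k=\sigma_k(J-\cH)$ are then
\[
\sigma_2=\frac{f(\alpha)-f(\beta)}{\alpha-\beta},\qquad
\sigma_3=\frac{\alpha f(\alpha)-\beta f(\beta)}{\alpha-\beta},\qquad
\sigma_4=\frac{\alpha^2f(\alpha)-\beta^2f(\beta)}{\alpha-\beta}+e_4 .
\]
Therefore
\begin{equation}\label{resultant}
\Theta_2=\sigma_3^2-\sigma_2\sigma_4=f(\alpha)f(\beta)-e_4\sigma_2 .
\end{equation}
Monomials in the $e_i$ of weight greater than $4$ vanish, since they come from the fourfold $\cM\times S$.

\emph{Step 3: pushforward by $\pi$.} On $D=\bP(T_S)$ the class $\zeta=-D|_D$ satisfies $\zeta^2=-24o$. Hence
\[
\pi_*D=0,\qquad \pi_*D^2=-1,\qquad \pi_*D^3=0,\qquad \pi_*D^4=24o .
\]
The maps $x$ and $x'$ agree on $D$. So for a polynomial $\Phi$ in two variables, Taylor expansion in $-jD$ gives
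\begin{equation}\label{push}
\pi_*\Phi(u,Y')=\int_S\Phi(\lambda,Y)-\frac t2\,\frac{\partial^2\Phi}{\partial u^2}(\lambda,Y)+t^2o\,\frac{\partial^4\Phi}{\partial u^4}(\lambda,Y).
\end{equation}

Put $\tau=6t(4t-\ell)$. The table lists each monomial in the $e_i$, its coefficient $\Phi$ in \eqref{resultant}, and the class $\pi_*\Phi$ given by \eqref{push}. The last two columns show the product of the monomial with $\pi_*\Phi$ for $j=1$ and $j=2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|r|r}
\text{monomial}&\Phi&\pi_*\Phi&j=1&j=2\\ \hline
1&c^3&6\tau-90t&-54&936\\
e_1&2uc^2&12t(o\mu-2\lambda\ho)&-180&-4368\\
e_2&2c(u^2+Y')&2\tau o-60\ho&-372&-2988\\
e_1^2&c^2&\tau o+2tY+(4\ell+30)\ho&438&11312\\
e_3&2u(u^2+3Y')&6(\mu-t\lambda)&-108&-6426\\
e_1e_2&2uc&-2(\mu+3t\lambda)&-132&-8022\\
e_1e_3&2(u^2+Y')&2(j-1)&0&2730\\
e_2^2&c&j+3&408&14130\\
e_4&-(3u^2+Y')&-(3j+1)&0&-1344\\ \hline
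\text{sum}&&&0&5960
\end{array}
\]
For arbitrary $j$, the products in the first six rows add up to
\[
(48s+312)t^2-(16s^3+80s^2+158s+184)t+4s^4+16s^3+94s^2-218s,
\]
and those in the last three rows add up to
\[
\tfrac j4(11s^4+30s^3-60s^2+224s)+\tfrac14(9s^4+42s^3-4s^2+272s).
\]
Substituting $s=j^2+j$ and $t=j^2$ gives the stated polynomial.
\end{proof}

This number is positive for $j\ge2$, so Lemma \ref{reduction} completes the proof of Theorem \ref{thmA}.

\begin{rem}
Genus $15$ is the case $j=2$. The vanishing for $j=1$ is an independent check on the computation, because $\irr_L(S)=4$ in genus $7$ by \cite[Theorem A]{MR}.
\end{rem}

\section{Arbitrary genus}\label{sec:all}

To prove Theorem \ref{thmB}, we let the points move on disjoint real surfaces in $S$, so that they never collide. These surfaces are not algebraic. This does no harm, since they serve only to detect a cohomology class.

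\begin{lem}\label{surfaces}
For every $r$ there are pairwise disjoint, closed, connected, oriented real surfaces $\Sigma_1,\dots,\Sigma_r\subset S$ with $\int_{\Sigma_i}\lambda>0$.
\end{lem}
\begin{proof}
The lattice $H^2(S,\bZ)$ contains a hyperbolic plane, so its isotropic vectors span $H^2(S,\bQ)$. Choose an integral isotropic class whose product with $L$ is positive. Its Poincar\'e dual is represented by a smoothly embedded, connected, oriented surface. The normal bundle has Euler number zero and is therefore trivial. Take $r$ parallel copies.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thmB}]
Fix $E\in\cM$. Let $B\subset\prod B_{a_i,b_i}$ be the open set where the $r$ underlying points of $S$ are distinct. Put $J_i=J_{a_i,b_i}$, and consider the map $H^0(E)\otimes\cO_B\to J=\bigoplus J_i$. It suffices to find a point where the kernel has dimension at least $3$. Indeed, \eqref{gain} and Lemma \ref{degree} then give a map of degree at most
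\[
N+\eps+1-\sum a_i(b_i-1)=2+\eps-h+\sum a_i .
\]
Since $\rk J=h^0(E)-3+h$, any point will do when $h=0$. For $h\ge1$ we show that $\Theta_h\ne0$.

Let $T_i\subset B_{a_i,b_i}$ be the preimage of the surface $\Sigma_i$ of Lemma \ref{surfaces}. Then $T=\prod T_i$ lies in $B$. For a partition $\nu$, let $s_\nu=\det(\sigma_{\nu_k+l-k})_{k,l}$ be the Schur class. The Littlewood--Richardson rule \cite[I.5 and I.9]{Mac} gives
\begin{equation}\label{LR}
\Theta_h=s_{(3^h)}(J)=\sum_{\nu^1,\dots,\nu^r}m(\nu^1,\dots,\nu^r)\,s_{\nu^1}(J_1)\times\dots\times s_{\nu^r}(J_r)
\end{equation}
with nonnegative integer coefficients. We restrict each factor to $T_i$ using Lemma \ref{classes}.

If $b_i=a_i+1$, the even cohomology of $T_i$ has basis $1,\lambda$, and $s_{(1)}(J_i)=a_ib_i\lambda$. If $b_i=a_i$, it has basis $1,\lambda,y,\lambda y$, with $\lambda^2=y^2=0$, and
\[
s_{(1)}(J_i)=a_i^2\lambda+a_iy,\qquad s_{(2)}(J_i)=(a_i^3+a_i)\lambda y,\qquad s_{(1,1)}(J_i)=(a_i^3-a_i)\lambda y .
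\]
In both cases the Schur classes of higher degree vanish on $T_i$. So each term of \eqref{LR} has nonnegative coordinates in the product of these bases, and it is enough to find one nonzero term.

As $3h\le r+r'$, we can write $3h=\sum k_i$ with $0\le k_i\le1$ when $b_i=a_i+1$, and $0\le k_i\le2$ when $b_i=a_i$. Take $\nu^i=(k_i)$. Then each $s_{\nu^i}(J_i)$ is nonzero on $T_i$. The coefficient of this term is the number of semistandard tableaux of shape $(3^h)$ and content $(k_1,\dots,k_r)$. Writing the entries in increasing order, row by row, produces such a tableau, because no entry occurs more than twice. Hence $\Theta_h|_T\ne0$, and Proposition \ref{porteous} applies.
\end{proof}

\begin{proof}[Proof of the density statement]
For an integer $n\ge0$, let $\delta(n)$ be the minimum of $\sum a_i$ over all decompositions $n=\sum a_ib_i$ with admissible pairs. Call a decomposition \emph{optimal} if it attains this minimum. Then $d_0(g)=2+\eps+\delta(N-1)$.

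Choose $a\ge2$ with $a^2-a\ge K$. Suppose that $N-1$ has an optimal decomposition with at least $3a^2$ terms. We may then append the pair $(a,a)$ and take $h=a^2$, which gives the bound $d_0(g)+a-a^2$. So it suffices to prove, for each fixed $k$, that the number $A_k(x)$ of integers $0\le n\le x$ having an optimal decomposition with at most $k$ terms satisfies $A_k(x)/x\to0$.

Repeatedly subtracting the largest square gives $\delta(n)\le\sqrt n+O(n^{1/4})$. Also $n\le\delta(n)(\delta(n)+1)$, so $\delta(n)\ge\sqrt n-\frac12$. Take an optimal decomposition of $n>0$ with at most $k$ terms and remove its largest term. What remains is an optimal decomposition of an integer $n'$ with $n-n'\ge n/k$. Thus
\[
\delta(n)+1\ge\sqrt{n-n'}+\sqrt{n'}\ge\sqrt n+\tfrac23\sqrt{n'/k},
\]
and so $n'\le C_k\sqrt n$ for a constant $C_k$. There are at most $2\sqrt x$ choices for the largest term, hence
\[
A_k(x)\le1+2\sqrt x\,A_{k-1}(C_k\sqrt x).
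\]
Since $A_0=1$, induction gives $A_k(x)=O(x^{1-2^{-k}})$.
\end{proof}

\section{Final questions and comments}\label{sec:final}

We now make precise the parameter count mentioned in the introduction. Let $E$ be any stable bundle of rank two with $c_1=L$ and $c_2=N+\eps+1+e$, where $e\ge0$. Such bundles have $2\eps+4e$ moduli and $\chi(E)=N+2-e$. Conditions of types $(a_i,b_i)$ at $r$ points depend on $2r+r'$ parameters, and lead to the degree $d=c_2(E)-\sum a_i(b_i-1)$. The space of such data, together with a $3$-dimensional space of sections satisfying the conditions, has expected dimension
\[
\rho=2\eps+4e+2r+r'+3\Big(\chi(E)-\sum a_ib_i-3\Big)=3(d-2)-\eps-2e-\sum w_i .
\]
Here $w_i=3a_i-2$ if $b_i=a_i+1$, and $w_i=3a_i-3$ if $b_i=a_i$. The constructions for parts (1), (2) and (3) of Theorem \ref{thmA} have $\rho=0$, $1$ and $0$ respectively.

\begin{prop}\label{count}
Suppose $d\ge4$ and $\rho\ge0$. Then $g\le2(d-1)^2$ if $g$ is even, and $g\le2(d-1)(d-2)+3$ if $g$ is odd.
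\end{prop}
\begin{proof}
Put $k=d-2$, $W=3k-\eps$ and $\gamma=\sum a_i(b_i-1)$. Then $\sum w_i\le W$ and $N+\eps\le k+1+\gamma$. So we must show that $\gamma\le k^2+k$ if $\eps=0$, and $\gamma\le k^2+1$ if $\eps=1$.

Pairs $(1,1)$ contribute to neither $\gamma$ nor $\sum w_i$, so we discard them. Then all $w_i\ge1$. The claim is immediate for $r\le1$. For $2\le r\le W$, note that $a_i(b_i-1)\le\phi(w_i)$, where $\phi(w)=(w+2)^2/9$. Using convexity twice,
\[
\gamma\le\phi(W-r+1)+r-1\le\max\{\phi(W-1)+1,\ W\}.
\]
For $k\ge2$, the right side is less than $k^2+k+1$ if $\eps=0$, and equals $k^2+1$ if $\eps=1$.
\end{proof}

For $d=4$, the count thus excludes $g=17$ and $g\ge19$, and Corollary \ref{corC} covers every other genus. A negative expected dimension does not prove emptiness, so Proposition \ref{count} is not a lower bound for $\irr_L(S)$.

\begin{QU}
Let $(S,L)$ be very general of genus $g\ge11$. Is $\irr_L(S)\ge1+\sqrt{g/2}$? Is $\irr_L(S)=5$ for $g=17$?
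\end{QU}

If the first answer is positive, Theorem \ref{thmA}.(1) computes $\irr_L(S)$ exactly for infinitely many genera. The converse problem also remains. The condition $\rho\ge0$ does not guarantee a map of degree $3$, as genus $7$ and $8$ show. For $d=4$ it does guarantee a map, by \cite{MR} and Theorem \ref{thmA}.

\begin{QU}
Let $d\ge5$. Does $\irr_L(S)\le d$ hold whenever some choice of $e$ and of the pairs $(a_i,b_i)$ gives degree $d$ and $\rho\ge0$?
\end{QU}

\end{document}
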